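# THE ARGUMENT PRINCIPLE AND SMOOTH BOUNDARIES IN PROJECTIVE SPACE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** If a closed curve $\Gamma\subset\mathbb C^n$ bounds a positive holomorphic chain in $\mathbb P^n$, then the winding number along $\Gamma$ of a polynomial of degree $d$ is at least $-cd$. Harvey and Lawson proved a converse for stable real analytic curves. We show that this projective version of the Alexander–Wermer theorem is false for smooth curves. For each $\varepsilon>0$ we construct a $C^\infty$ simple closed curve in $\mathbb C^2$, contained in no algebraic curve, which satisfies the inequality with $c=\varepsilon$ and bounds no holomorphic chain in $\mathbb P^2$. Such curves exist in every Gevrey class of order greater than $2$.

## 1. Introduction and the main result

By a theorem of H. Alexander and J. Wermer [AW], a smooth oriented closed curve $\Gamma\subset\mathbb C^n$ bounds a positive holomorphic chain in $\mathbb C^n$ exactly when no polynomial has negative winding number along $\Gamma$. If we allow the chain to cross the hyperplane at infinity, then polynomials acquire poles on it. The argument principle then gives a constant $c\ge0$ such that
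$$W(P|\Gamma)\ge -c\deg P\quad\text{for every polynomial $P$ without zeros on $\Gamma$}, \tag{1.1}$$
where $W$ denotes the winding number.

F. R. Harvey and H. B. Lawson expressed (1.1) as a lower bound for projective linking numbers and studied the converse. Their tool is the projective hull [HL1], the set of points $x$ at which $\|P(x)\|\le C_x^{\deg P}\sup_\Gamma\|P\|$ for all homogeneous polynomials $P$. They call $\Gamma$ *stable* if $C_x$ can be taken independent of $x$. With J. Wermer they showed that the hull of a stable real analytic curve is analytic off the curve [HLW]. This led to the following result, which we state for connected curves.

**Theorem 1.0** [HL2] *Let $\Gamma\subset\mathbb C^n$ be a stable real analytic simple closed curve which lies on no algebraic curve. Then $\Gamma$ bounds a positive holomorphic chain in $\mathbb P^n$ if and only if (1.1) holds for some $c$.*

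At the end of Section 7 we explain why we have excluded curves lying on algebraic curves.

The theorem of Alexander and Wermer needs only smoothness, so one asks whether the same is true of Theorem 1.0. In [HL3, Section 2] the equivalence is formulated for smooth submanifolds of any odd dimension, conditionally on a conjecture about real analytic curves, but the proof there concerns the real analytic case. Hulls do not decide the smooth case, since a smooth curve need not be pluripolar [DF], and its hull is then all of $\mathbb P^n$. To our knowledge the question has remained open. We answer it in the negative.

Let $\Delta$ be the open unit disc. For $s>1$, the Gevrey class $G^s\subset C^\infty(b\Delta)$ consists of the functions whose Fourier coefficients are $O(\exp(-c|j|^{1/s}))$ for some $c>0$.

**THEOREM 1.1** *Let $\varepsilon>0$ and $s>2$. There is a function $F\in G^s$ whose graph $\Gamma=\{(z,F(z)):z\in b\Delta\}$ has the following properties:*

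(a) *$W(P|\Gamma)\ge-\varepsilon\deg P$ for every polynomial $P$ without zeros on $\Gamma$;*

(b) *$\Gamma$ lies on no algebraic curve and bounds no holomorphic chain in $\mathbb P^2$, positive or not.*

With $\varepsilon=0$, property (a) would force $F$ to extend holomorphically [St], [G1]. With a lower bound independent of the degree it would force a meromorphic extension [G2]. In Section 7 we show that curves satisfying (1.1) and bounding no chain are dense among smooth curves, and we give examples of every odd dimension. The conjectures of [HL2] on real analytic curves are not considered here.

One step of our proof resembles the method of J. Globevnik [G1], in which a change of argument is controlled through the boundary values of a real part. On a multiply connected domain this rests on the fact that the boundary values of a harmonic function control the periods of its conjugate. We use a one-sided form of this fact, for $\log|P|$ on an annulus attached to $\Gamma$. It yields (1.1) once the mean of $\log|P|$ over $\Gamma$ is bounded below, whether or not the annulus continues to a chain. The bound for the mean comes from a quantitative version of the next theorem.

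**THEOREM 1.2** *Let $s>n\ge2$. There is a continuous map $f:\overline\Delta\to\mathbb C^{n-1}$, holomorphic on $\Delta$ and of class $G^s$ on $b\Delta$, such that every plurisubharmonic function $u\not\equiv-\infty$ on $\mathbb C^n$ is integrable over $\{(z,f(z)):z\in b\Delta\}$ with respect to arc length.*

This strengthens the example of Diederich and Fornæss [DF]. The bound on $s$ cannot be lowered, since Coman, Levenberg and Poletsky [CLP] showed that graphs of Gevrey order less than $n$ are pluripolar. Our $f$ is a lacunary series. The estimate used for each of its terms is related to the theorem of Boyd and Lawton [L] that the Mahler measure of $P(z,z^N)$ tends to that of $P(z,w)$.

## 2. Preliminaries

Let $\Gamma\subset\mathbb P^n$ be a compact oriented smooth submanifold of dimension $2p-1$. A *holomorphic $p$-chain* in an open set is a locally finite sum $T=\sum m_j[X_j]$, where the $m_j$ are integers and the $X_j$ are irreducible analytic subsets of dimension $p$. It is *positive* if all $m_j>0$. We say that $\Gamma$ *bounds* $T$ if $T$ is such a chain in $\mathbb P^n\setminus\Gamma$, has finite mass, and satisfies $dT=\Gamma$ on $\mathbb P^n$.

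Let $\omega$ be the Fubini–Study form, normalized so that a line has area one. If $Z\subset\mathbb P^n\setminus\Gamma$ is an algebraic subvariety of codimension $p$ and $S$ is an integral $2p$-chain with boundary $\Gamma$, the projective linking number of [HL2] is
$$\operatorname{Link}(\Gamma,Z)=S\bullet Z-\deg Z\int_S\omega^p. \tag{2.1}$$
If $p=1$, $S\subset\mathbb C^n$ and $P$ is the affine equation of $Z$, then $S\bullet Z=W(P|\Gamma)$. So (1.1) holds for some $c$ exactly when $\operatorname{Link}(\Gamma,Z)/\deg Z$ is bounded below.

We shall use three known facts.

- A closed, locally rectifiable current of bidimension $(p,p)$, whose support has zero $(2p+1)$-dimensional Hausdorff measure, is a holomorphic chain [HS].
- A locally pluripolar subset of $\mathbb C^n$, and also a countable union of such sets, is contained in $\{u=-\infty\}$ for some plurisubharmonic $u\not\equiv-\infty$ on $\mathbb C^n$ [J].
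- The maximum modulus of a polynomial of degree $d$ on a ball of radius $R$ is at most $(R/\rho)^d$ times that on the concentric ball of radius $\rho<R$ (Bernstein's inequality).

We write $\sigma$ for arc length on $b\Delta$, normalized to have mass one. The first lemma is the estimate of a period by boundary values mentioned above.

**LEMMA 2.1** *Let $G$ be continuous on $\{\delta\le|z|\le1\}$ and holomorphic in the interior. Suppose that $|G|\le1$ and that $G$ has no zero on $b\Delta$. Then*
$$W(G|b\Delta)\,\log(1/\delta)\ge\int\log|G|\,d\sigma .$$

**Proof.** Let $J(r)$ be the mean of $\log|G|$ on $|z|=r$. Let $W_r$ be the winding number of $G$ on this circle when it contains no zero. The argument principle gives $W_r\le W_1$. For $\delta<r<1$ we have $J(r)\le0$, so Jensen's formula gives
$$J(1)\le J(1)-J(r)=\int_r^1W_t\,\frac{dt}{t}\le W_1\log(1/r).$$
Let $r\to\delta$. ∎

Put $m=n-1$ and write the points of $\mathbb C^n$ as $(z,w)\in\mathbb C\times\mathbb C^m$, with $|w|=\max|w_j|$. Set
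$$\Omega=\{e^{-2}<|z|<e^2,\ |w|<3\},\qquad B=\{1/2\le|z|\le2,\ |w|\le2\}.$$

**LEMMA 2.2** *Let $0<r_1,\dots,r_m\le1$. There is a constant $C$ such that the mean of any plurisubharmonic function $u\le0$ on $\Omega$ over the torus $\{|z|=1,\ |w_j|=r_j\}$ is at least $C\max_Bu$.*

**Proof.** The cases $\max_Bu=0$ and $\max_Bu=-\infty$ are trivial, so we may assume that $\max_Bu=-1$. Such functions are bounded in $L^1$ on each compact subset of $\Omega$ [H, Theorem 3.2.12].

For small $y\in\mathbb R^n$, let $\mu(y)$ be the mean of $u$ over the torus obtained by multiplying the $n$ radii by $e^{y_1},\dots,e^{y_n}$. The function $\mu$ is convex and nonpositive, so
$$\mu(y)\le\tfrac12\big(\mu(0)+\mu(2y)\big)\le\tfrac12\mu(0).$$
Integration over a fixed small neighbourhood of $y=0$ bounds $|\mu(0)|$ by a multiple of the $L^1$ norm of $u$ on a fixed compact set. ∎

## 3. An estimate in the case of one variable

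On the middle circle of a long annulus, the mean of a negative subharmonic function over a subset cannot be much smaller than its mean over the whole circle.

**LEMMA 3.1** *Let $L\ge1$, let $V\le0$ be subharmonic near $\{e^{-L}\le|\xi|\le e^L\}$, and put $M=-\int V\,d\sigma$. If $I\subset b\Delta$ is a Borel set with $\sigma(I)=\alpha>0$, then*
$$-\int_IV\,d\sigma\le\alpha M\Big(1+\frac{360}{L}\log\frac e\alpha\Big).$$

**Proof.** We may assume that $M<\infty$. The mean $\mu(y)$ of $V$ over $|\xi|=e^y$ is convex and nonpositive. Hence
$$\mu(y)\ge2\mu(0)-\mu(-y)\ge-2M\qquad(|y|\le L). \tag{3.1}$$
Let $\nu$ be the restriction of the Riesz measure of $V$ to $\{e^{-L/2}\le|\xi|\le e^{L/2}\}$. Its mass is the right derivative of $\mu$ at $L/2$ minus the left derivative at $-L/2$. By convexity and (3.1),
$$\|\nu\|\le 8M/L. \tag{3.2}$$

Define
$$\ell(\xi,t)=\log\frac{|\xi-t|}{\max(|\xi|,|t|)},\qquad
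p(\xi)=\int\Big(\ell(\xi,t)+\tfrac12\big|\log|\xi/t|\big|\Big)\,d\nu(t).$$
The integrand equals $\log|\xi-t|-\frac12\log|\xi t|$. Therefore $V=p+h$ on $\{e^{-L/2}<|\xi|<e^{L/2}\}$, where $h$ is harmonic.

We first show that $h$ is almost constant on $b\Delta$. On each circle centred at the origin, $\ell(\cdot,t)$ has mean zero and is at most $\log2$. So the mean of $|\ell(\cdot,t)|$ is at most $2\log2$. On the circles $|\xi|=e^{\pm L/4}$, the mean of $|p|$ is thus at most $\|\nu\|(2+L/2)\le20M$. By (3.1), the mean of $|h|$ there is at most $22M$.

Let $h_j(y)$ be the $j$-th Fourier coefficient of $h$ on $|\xi|=e^y$. For $j\ne0$ it is a linear combination of $e^{jy}$ and $e^{-jy}$, so
$$|h_j(0)|=\frac{|h_j(L/4)+h_j(-L/4)|}{2\cosh(jL/4)}\le44Me^{-|j|L/4}.$$
Summing over $j\ne0$, we get
$$|h-h_0(0)|\le\frac{88M}{e^{L/4}-1}\le\frac{352M}{L}\quad\text{on }b\Delta. \tag{3.3}$$

Next we estimate $\ell$. For $\xi\in b\Delta$, let $x\in[-\pi,\pi]$ be the argument of $\xi/t$. Then, with $r=\min(|t|,1/|t|)$,
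$$e^{\ell(\xi,t)}=|1-re^{ix}|\ge|\sin(x/2)|\ge|x|/\pi .$$
With respect to $\sigma$, the quantity $|x|/\pi$ is uniformly distributed on $[0,1]$. Hence
$$-\int_I\ell(\xi,t)\,d\sigma(\xi)\le\int_0^\alpha\log\frac1\tau\,d\tau=\alpha\log\frac e\alpha. \tag{3.4}$$

On $b\Delta$ we have
$$-V=M-(h-h_0(0))-\int\ell(\cdot,t)\,d\nu(t),$$
because the two sides differ by a constant and have the same mean. Integrate this over $I$ and use (3.2), (3.3) and (3.4). ∎

## 4. Plurisubharmonic functions and a lacunary series

Fix $s>n$ and put $\theta=1/s$. The function $\beta\mapsto1-\theta-\beta+\theta\beta^n$ vanishes at $\beta=1$, and its derivative there is $n\theta-1<0$. So we can fix $\beta>1$ with
$$\kappa:=\beta-1+\theta-\theta\beta^n>0. \tag{4.1}$$
For $k\ge0$ put
$$N_k=\lceil\exp(\beta^k)\rceil,\qquad a_k=2^{-k}\exp(-N_k^\theta),\qquad\delta_k=N_k^{\theta-1}.$$
Let $\mathbf e_1,\dots,\mathbf e_m$ be the standard basis of $\mathbb C^m$, continued periodically by $\mathbf e_{k+m}=\mathbf e_k$. Define
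$$f(z)=\sum_{j=1}^\infty a_jz^{N_j}\mathbf e_j,\qquad f_k(z)=\sum_{j=1}^ka_jz^{N_j}\mathbf e_j,\qquad f_0=0 .$$
The map $f$ is holomorphic on $\Delta$, smooth on $\overline\Delta$ and of class $G^s$ on $b\Delta$, and $|f|\le1$ on $\overline\Delta$. Since $N_j\delta_k\le N_j^\theta$ for $j\le k$, we also have
$$|f_k(z)|\le1\qquad(|z|\le e^{\delta_k}). \tag{4.2}$$

**LEMMA 4.1** *There is a constant $C_1$, depending only on $n,s,\beta$, such that every plurisubharmonic function $u\le0$ on $\Omega$ satisfies*
$$\int u(z,f(z))\,d\sigma(z)\ge C_1\max_Bu .$$

**Proof.** We may assume that $u\not\equiv-\infty$. We approach the graph of $f$ through thinner and thinner tori. Put
$$M_k=-\int u\Big(z,\ f_k(z)+\sum_{j=1}^ma_{k+j}\zeta_j\mathbf e_{k+j}\Big)\,d\sigma(z)\,d\sigma(\zeta_1)\cdots d\sigma(\zeta_m).$$
By Lemma 2.2, $M_0\le C|\max_Bu|$. We claim that
$$M_{k+1}\le(1+\varepsilon_k)M_k,\qquad\text{where}\quad\varepsilon_k=\frac{720}{N_{k+1}\delta_k}\log\frac{4e\,a_{k+1}}{a_{k+n}}. \tag{4.3}$$

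Fix $k$ and write $a=a_{k+1}$, $b=a_{k+n}$, $N=N_{k+1}$ and $L=N\delta_k$. Then $b\le a/2$, $2a\le1$ and $L\ge1$. The two tori in (4.3) share the terms
$$w'=\sum_{j=2}^ma_{k+j}\zeta_j\mathbf e_{k+j},$$
which are absent if $n=2$. We keep $w'$ fixed and set
$$v_x(z)=u\big(z,\ f_k(z)+x\mathbf e_{k+1}+w'\big),\qquad M(x)=-\int v_x\,d\sigma .$$
By (4.2), $v_x(z)$ is plurisubharmonic in $(z,x)$ near $\{e^{-\delta_k}\le|z|\le e^{\delta_k},\ |x|\le2a\}$. So $M$ is nonnegative, and it is superharmonic or identically $+\infty$ near $\{|x|\le2a\}$. Let $\overline M(r)$ be its mean over $|x|=r$.

The number $M_k$ is the average over $w'$ of $\overline M(a)$. The number $M_{k+1}$ is the average over $w'$ of
$$Q=-\iint v_{az^N+b\zeta}(z)\,d\sigma(\zeta)\,d\sigma(z).$$
It therefore suffices to prove that $Q\le(1+\varepsilon_k)\overline M(a)$ when $\overline M(a)<\infty$.

The mean of a subharmonic function over a circle is at least its mean over the enclosed disc. Let $A$ denote area, and put
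$$I_x=\{\xi\in b\Delta:|x-a\xi|<b\},\qquad\alpha(x)=\sigma(I_x).$$
Tonelli's theorem gives
$$Q\le\frac1{\pi b^2}\int\Big(-\int_{\{z:\,z^N\in I_x\}}v_x\,d\sigma\Big)\,dA(x).$$
The inner integral equals $\int_{I_x}V_x\,d\sigma$, where
$$V_x(\xi)=\frac1N\sum_{z^N=\xi}v_x(z).$$
This function is nonpositive and subharmonic near $\{e^{-L}\le|\xi|\le e^L\}$, and its mean on $b\Delta$ is $-M(x)$. Lemma 3.1 yields
$$Q\le\frac1{\pi b^2}\int\alpha M\,dA+\frac{360}{L}\cdot\frac1{\pi b^2}\int\alpha\log\frac e\alpha\;M\,dA . \tag{4.4}$$

The first term in (4.4) is the average over $\xi\in b\Delta$ of the mean of $M$ over the disc $|x-a\xi|<b$. Since $M$ is superharmonic, this term is at most $\overline M(a)$.

In the second term we may replace $M(x)$ by $\overline M(|x|)$, because $\alpha$ depends only on $|x|$. The function $\alpha$ vanishes outside the annulus $a-b<|x|<a+b$. The function $\overline M$ is nonnegative, nonincreasing and concave in $\log r$. So on this annulus
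$$\overline M(|x|)\le\overline M(a/2)\le2\overline M(a)-\overline M(2a)\le2\overline M(a).$$
The annulus has area $4\pi ab$, and $\int\alpha\,dA=\pi b^2$. Since $t\log(e/t)$ is concave, Jensen's inequality gives
$$\frac1{\pi b^2}\int\alpha\log\frac e\alpha\,dA\le\log\frac{4ea}{b}.$$
Hence the second term in (4.4) is at most $\varepsilon_k\overline M(a)$. This proves (4.3).

Now $\log(4ea_{k+1}/a_{k+n})=O(N_{k+n}^\theta)$. By (4.1),
$$\varepsilon_k=O\big(N_k^{1-\theta}N_{k+1}^{-1}N_{k+n}^{\theta}\big)=O\big(\exp(-\kappa\beta^k)\big).$$
So $\prod(1+\varepsilon_k)$ converges, and $M_k\le C_1|\max_Bu|$ for all $k$.

As $k\to\infty$, the point at which $u$ is evaluated in the definition of $M_k$ tends to $(z,f(z))$. Since $-u$ is nonnegative and lower semicontinuous, Fatou's lemma gives
$$-\int u(z,f(z))\,d\sigma\le\liminf M_k\le C_1|\max_Bu| .\qquad∎$$

Theorem 1.2 follows. Indeed, after subtracting a constant we have $u\le0$ on $\Omega$, and $\max_Bu>-\infty$ because $B$ has interior points.

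## 5. Proof of Theorem 1.1, Part 1

We transplant the graph of $f$ by a holomorphic map which may be singular at $z=0$.

**LEMMA 5.1** *Let $\Phi:(\mathbb C\setminus\{0\})\times\mathbb C^m\to\mathbb C^n$ be holomorphic and let $0<\delta\le e^{-2}$. Suppose that $\Phi(B)$ contains a ball of radius $\rho$, and that $\Phi$ maps $\{\delta\le|z|\le e^2,\ |w|\le3\}$ into the concentric closed ball of radius $R$. Put $\psi(z)=\Phi(z,f(z))$ for $0<|z|\le1$. Then*

(i) *if $P$ is a polynomial without zeros on $\psi(b\Delta)$, then*
$$W(P\circ\psi|b\Delta)\ge-\frac{C_1\log(R/\rho)}{\log(1/\delta)}\,\deg P;$$

(ii) *if $K\subset\mathbb C^n$ is pluripolar, then $\{z\in b\Delta:\psi(z)\in K\}$ has measure zero.*

**Proof.** Normalize $P$ so that its maximum modulus on the larger ball is one. Then $u=\log|P\circ\Phi|\le0$ on $\Omega$, and Bernstein's inequality gives $\max_Bu\ge-\log(R/\rho)\deg P$. By Lemma 4.1,
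$$\int\log|P\circ\psi|\,d\sigma\ge-C_1\log(R/\rho)\deg P .$$
Since $|P\circ\psi|\le1$ on $\{\delta\le|z|\le1\}$, Lemma 2.1 gives (i).

For (ii), take a plurisubharmonic $v\not\equiv-\infty$ on $\mathbb C^n$ which equals $-\infty$ on $K$ and is nonpositive on the larger ball. It is not identically $-\infty$ on the smaller ball. Lemma 4.1, applied to $v\circ\Phi$, shows that $v\circ\psi$ is integrable on $b\Delta$. So $v\circ\psi$ is finite almost everywhere. ∎

Now let $n=2$, $s>2$ and $\varepsilon>0$. Choose $\delta\le e^{-2}$ so small that
$$C_1\log20\le\varepsilon\log(1/\delta).$$
Let $g$ be holomorphic on $\mathbb C\setminus\{0\}$ with $|g|\le1$ for $|z|\ge\delta$. The map $\Phi(z,w)=(z,w+g(z))$ satisfies the assumptions of Lemma 5.1 with the balls of radii $\rho=1/2$ and $R=10$ centred at $(1,0)$. Hence
$$W\big(P(z,f(z)+g(z))\big)\ge-\varepsilon\deg P \tag{5.1}$$
whenever $P$ has no zero on the graph of $f+g$ over $b\Delta$.

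We define
$$F(z)=f(z)+\eta\,e^{1/z},\qquad\eta=e^{-1/\delta}. \tag{5.2}$$
Then $F\in G^s$, and (5.1) is property (a). By Lemma 5.1 (ii) the graph $\Gamma$ of $F$ is not pluripolar, so it lies on no algebraic curve.

Negative winding numbers do occur on $\Gamma$, as the half-plane argument of [G1] shows. The smooth function $\operatorname{Re}(zF)-\eta$ has mean zero on $b\Delta$, so it equals $\operatorname{Re}(zh)$ for some $h$ in the disc algebra. For a polynomial $q$ close to $h$ we have $\operatorname{Re}\,z(F-q)>0$ on $b\Delta$, and therefore $W(F-q)=-1$.

## 6. Proof of Theorem 1.1, Part 2

It remains to show that $\Gamma$ bounds no chain. Write $\Delta^*=\Delta\setminus\{0\}$.

**LEMMA 6.1** *Let $\psi$ be as in Lemma 5.1, and assume that it embeds $b\Delta$. Suppose that one coordinate of $\psi$ has an essential singularity at $0$ and that the others are meromorphic at $0$. Then $\Gamma=\psi(b\Delta)$ bounds no holomorphic chain in $\mathbb P^n$.*

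**Proof.** Suppose that $\Gamma$ bounds $T$, and put $X=\operatorname{supp}T\setminus\Gamma$. This is a complex curve of finite area in $\mathbb P^n\setminus\Gamma$. We shall show that $X\cup\Gamma$ contains $\psi(\Delta^*)$, and that the latter set has infinite area.

Choose $r<1$ so that $\psi$ embeds $\{r\le|z|\le1\}$. Put $\Sigma=\psi(\{r<|z|<1\})$ and $\Gamma'=\psi(\{|z|=r\})$. The current $T-[\Sigma]$ is closed in $\mathbb P^n\setminus\Gamma'$, so by [HS] it is a holomorphic chain there.

If $\Sigma\not\subset X$, then $\Sigma\cap X$ is countable. In that case the support of $T-[\Sigma]$ contains $\Sigma$, and hence $\Gamma$. Thus $\Gamma$ lies in a complex curve in $\mathbb P^n\setminus\Gamma'$ and is pluripolar, contrary to Lemma 5.1 (ii). So $\Sigma\subset X$.

Let $E=\{z\in\Delta^*:\psi(z)\in\Gamma\}$. The set $\psi(\Delta^*)$ is pluripolar. By Lemma 5.1 (ii), $\psi(E)$ is a subset of $\Gamma$ of length zero, so it is totally disconnected. Since $\psi$ has discrete fibres in $\Delta^*$, the relatively closed set $E$ is totally disconnected too. Consequently $\Delta^*\setminus E$ is connected. Its analytic subset $\psi^{-1}(X)$ contains $\{r<|z|<1\}$, so it is all of $\Delta^*\setminus E$. Thus
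$$\psi(\Delta^*)\subset X\cup\Gamma. \tag{6.1}$$

No coordinate of $\psi$ is constant, because $\Gamma$ is not pluripolar. As one coordinate is meromorphic at $0$, there are an integer $q$ and a punctured disc $D$ about $0$ on which $\psi$ is at most $q$-to-one.

For almost every $(c_0,\dots,c_n)$, the function $c_0+\sum c_j\psi_j$ has infinitely many zeros in $D$, by Picard's theorem. The integral $\int_D\psi^*\omega$ is the average number of these zeros, by Crofton's formula, so it is infinite. The area of $\psi(D)$ is at least $1/q$ times this integral. Since $\Gamma$ has zero area, (6.1) shows that $X$ has infinite area, a contradiction. ∎

The map $\psi(z)=(z,F(z))$, with $F$ as in (5.2), satisfies the assumptions of Lemma 6.1. This proves (b), and with it Theorem 1.1.

## 7. Further examples

**COROLLARY 7.1** *Let $n\ge2$. Every smooth embedding of $b\Delta$ in $\mathbb P^n$ is a $C^\infty$ limit of embeddings whose images $\Gamma$ are not pluripolar, have $\operatorname{Link}(\Gamma,Z)/\deg Z$ bounded below, and bound no holomorphic chain.*

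**Proof.** A smooth curve misses some hyperplane, so we work in $\mathbb C^n$. Taking a partial sum of the Fourier series, we may assume that the embedding is a Laurent polynomial map $\varphi$. Complete $\varphi'(1)$ to a basis of $\mathbb C^n$ by vectors $\nu_1,\dots,\nu_m$, and put
$$\Phi(z,w)=\varphi(z)+\lambda\Big((e^{1/z},0,\dots,0)+\sum_{j=1}^mw_j\nu_j\Big).$$
For small $\lambda>0$ the Jacobian of $\Phi$ at $(1,0)$ is nonzero, so $\Phi(B)$ contains a ball. Lemma 5.1 therefore applies with $\delta=e^{-2}$ and some $R$. As $\lambda\to0$, the map $\psi=\Phi(z,f(z))$ tends to $\varphi$ in $C^\infty(b\Delta)$. In particular it is an embedding for small $\lambda$, and Lemma 6.1 applies. ∎

In the setting of Theorem 1.0, the positive chain $T$ of least mass with boundary $\Gamma$ satisfies $\inf_Z(T\bullet Z)/\deg Z=0$ [HL2, Corollary 6.8]. So linking numbers determine its mass. This too fails for smooth curves, even when they do bound. (Riemann surfaces with boundary which meet every algebraic hypersurface were found earlier by B. Fabre [F].)

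**COROLLARY 7.2** *For $0<\varepsilon<1$ there is a smooth embedding of $\overline\Delta$ in $\mathbb P^2$, holomorphic on $\Delta$, whose image $D$ satisfies*
$$D\bullet Z\ge(1-\varepsilon)\deg Z$$
*for every algebraic curve $Z$ missing $bD$. Moreover, $[D]$ is the positive chain of least mass with boundary $bD$.*

**Proof.** Use (5.1) with $g(z)=\delta/z$. The graph of $f+g$ extends across $z=0$ to the embedding
$$z\mapsto[\,z:z^2:zf(z)+\delta\,].$$
If $Z$ has degree $d$ and affine equation $P$, then $D\bullet Z$ is the number of zeros in $\Delta$ of the holomorphic function $z^dP(z,f+g)$. By (5.1) this number is at least $d-\varepsilon d$.

If $T$ is a positive chain with boundary $bD$, then $T-[D]$ is an algebraic cycle, by [HS] and Chow's theorem. By Lemma 5.1 (ii), $D$ lies on no algebraic curve. So this cycle has nonnegative coefficients. ∎

**COROLLARY 7.3** *For every $p\ge1$ there is a compact connected oriented smooth submanifold $\widetilde\Gamma\subset\mathbb P^{3p-1}$ of dimension $2p-1$ which bounds no holomorphic $p$-chain, although $\operatorname{Link}(\widetilde\Gamma,Z)/\deg Z$ is bounded below.*

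**Proof.** Embed $Y=\mathbb P^2\times\mathbb P^{p-1}$ in $\mathbb P^{3p-1}$ by the Segre map. Let $\widetilde\Gamma=\Gamma\times\mathbb P^{p-1}$, where $\Gamma$ is the graph of (5.2), and let $S\subset\mathbb C^2$ be an integral $2$-chain with boundary $\Gamma$.

Let $Z$ have codimension $p$ and miss $\widetilde\Gamma$. A generic automorphism close to the identity makes $Z$ meet $Y$ properly [K], and it does not change the linking number. The effective $1$-cycle $Z\cdot Y$ projects to an effective divisor $Z'$ in $\mathbb P^2$ which misses $\Gamma$. If $h_1,h_2$ are the hyperplane classes of the two factors, then
$$\deg Z'=h_1(h_1+h_2)^p\deg Z=p\deg Z .$$
By the projection formula and Theorem 1.1,
$$(S\times\mathbb P^{p-1})\bullet Z=S\bullet Z'\ge-\varepsilon p\deg Z .$$
By (2.1) this gives the lower bound.

Suppose that $\widetilde\Gamma$ bounds $T$, and let $\Sigma$ be as in Section 6. By [HS], $T-[\Sigma\times\mathbb P^{p-1}]$ is a holomorphic $p$-chain near $\widetilde\Gamma$. If $\operatorname{supp}T$ does not contain $\Sigma\times\mathbb P^{p-1}$, then the support of this chain contains $\widetilde\Gamma$. Since $\dim Y=p+1$, some nonzero holomorphic function on a small product neighbourhood in $Y$ of a point of $\widetilde\Gamma$ then vanishes on $\widetilde\Gamma$. Fixing a generic point of the second factor, we find a pluripolar arc of $\Gamma$, contrary to Lemma 5.1 (ii).

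So $\operatorname{supp}T$ contains $\Sigma\times\mathbb P^{p-1}$. By analytic continuation it contains the product of $\mathbb P^{p-1}$ with the graph of $F$ over $\Delta^*$. By Section 6 this set has infinite volume, a contradiction. ∎

Finally we explain the restriction added in Theorem 1.0, which does not appear in [HL2, Theorem 6.1]. Let $C\subset\mathbb P^2$ be a smooth cubic, and let $\Gamma\subset C\cap\mathbb C^2$ be a real analytic simple closed curve with $C\setminus\Gamma$ connected. The functions $(\deg P)^{-1}\log\|P\|$, normalized to have maximum zero on $C$, are bounded in $L^1(C)$. Identify a neighbourhood of $\Gamma$ in $C$ with an annulus. The argument of Lemma 2.2 bounds the means of these functions over $\Gamma$, and Lemma 2.1 gives (1.1).

If $\Gamma$ bounded a chain $T$, then [HS], applied as in Section 6, would show that the multiplicity of $T$ along $C$ jumps by one across $\Gamma$. This is impossible, since the multiplicity is constant on $C\setminus\Gamma$. The obstruction here is the homology of an algebraic curve containing $\Gamma$. It plays no role in Theorem 1.1 or Corollary 7.1, where the curves are Zariski dense.
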